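\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\sP}{\mathsf P}
\newcommand{\dd}{\mathfrak d}
\newcommand{\mm}{\mathbf m}
\newcommand{\eps}{\varepsilon}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\textbf{\normalsize FINITE RANGE INTERLACEMENTS: COUPLINGS WITHOUT OBSTACLES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

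\begin{document}
\maketitle

\begin{abstract}
Let $\I^u$ be the interlacement set on $\Z^d$, $d\ge3$, and $\I^{u,L}$ its finite range version, made of walks of length $L$. At every level $u$ we obtain a translation invariant coupling in which $\I^{(1-\eps)u,L}\subset\I^u\subset\I^{(1+\eps)u,L}$ holds outside a set of very small density. For $d=3$ this density is at most $C\exp\{-cu\eps^2\sqrt L\}$, and the exponent has the optimal dependence on all three parameters. For fixed $u$ and $\eps$, the exponent is of order $L^{(d-2)/2}$ in every dimension, up to a power of $\log L$ when $d\ge5$. We prove that it cannot be larger, and that a logarithmic loss is unavoidable when $d\ge7$. These results remove the obstacle set, the disconnection hypothesis and the restriction to boundary clusters from the couplings of Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira.
\end{abstract}

\section{Introduction}

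The interlacement set $\I^u$ of Sznitman \cite{Sz} is the trace on $\Z^d$, $d\ge3$, of a Poisson cloud of bi-infinite random walk trajectories. Its law is determined by
\begin{equation}\label{e:void}
\P[\I^u\cap U=\emptyset]=e^{-u\capa(U)},\qquad U\subset\Z^d\text{ finite}.
\end{equation}
Its correlations decay slowly, and one would like to trade it for a finitely dependent model. We use the model and the normalization of \cite{FR}. Given a bounded $f:\Z^d\to[0,\infty)$ and an integer $L$, start from each $x$ an independent Poisson number of lazy random walks, with mean $4df(x)/L$. Let $\I^{f,L}$ be the set of sites they visit at times $0,\dots,L-1$. For constant $f=u$, the set $\I^{u,L}$ converges in law to $\I^u$ as $L\to\infty$. Our subject is the size of the boxes $B_R=[-R,R]^d\cap\Z^d$ in which these sets can be made to contain one another, after a small change of level.

Borb\'enyi, R\'ath and Rokob \cite{BRR} used the soft local times of \cite{PT} to stitch walks of length $L$ into walks of length $2L$, with an error polynomial in $L$; see also \cite{HLPS}, where finite walks are joined by bridges. Couplings for $R\gg\sqrt L$ were developed by Duminil-Copin, Goswami, Rodriguez, Severo and Teixeira \cite{FR} for their proof \cite{PhT} that the phase transition of $\Z^d\setminus\I^u$ is sharp. Short walks can be cut out of long ones \cite[Theorem 1.1]{FR}. Covering long walks by short ones is harder. In \cite[Theorem 1.3]{FR} it is achieved only outside a set $\widetilde{\mathcal O}$ of obstacles, inside which the short walks are glued together.

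Throughout, we fix an arbitrary $u_0\ge1$ and write $\alpha=(d-2)/2$.

\subsection{Couplings without obstacles}
It is asked after \cite[Corollary 1.4]{FR} how small $\widetilde{\mathcal O}$ can be. Our first result shows that it can be empty. Let $\sP$ be the transition operator of the walk. For $L=lL'$ with integers $l,L'$, put $\bar f=l^{-1}\sum_{0\le k<l}\sP^{kL'}f$.

\begin{theorem}\label{t:profile}
Let $f:\Z^d\to[0,u_0]$ and $L=lL'$ with $l\le L^{1/50}$. For every finite $\Lambda\subset\Z^d$ there is a coupling such that
\[
\Q\big[\I^{f,L}\cap\Lambda\subset\I^{\bar f+L^{-1/50},\,L'}\big]\ge1-C|\Lambda|e^{-L^{1/7}}.
\]
\end{theorem}

In the setting of \cite[Theorem 1.3]{FR} this gives the following. The range of $\eps$ contains that of \cite[Corollary 1.4]{FR}.

\begin{corollary}\label{c:profile}
Suppose moreover that $2\le l\le(\log L)^\chi$ and $f\ge(\log L)^{-\chi}$ on $B_{R+L}$, for some $\chi>0$. If $L\ge C(\chi)$ and $\eps\ge L^{-1/60}$, there is a coupling such that
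\[
\Q\big[\I^{f1_{B_R},L}\subset\I^{(1+\eps)\bar f,L'}\big]\ge1-C(R+L)^de^{-L^{1/7}}.
\]
\end{corollary}

\subsection{Coupling $\I^{u,L}$ and $\I^u$}
For constant profiles we can be much more precise. For $u>0$, $\eps\in(0,1]$ and $L\ge2$, define
\begin{equation}\label{e:Theta}
\Theta(u,\eps,L)=
\begin{cases}
u\eps^2\sqrt L,& d=3,\\
u\eps^2L/\log(2/\eps),& d=4,\\
(u\eps^2L)^{\alpha}/(\log L)^{\alpha-1},& d\ge5.
\end{cases}
\end{equation}
The following is our main result.

\begin{theorem}\label{t:main}
For all $u\in(0,u_0]$, $\eps\in(0,\frac12]$ and integers $L\ge2$, there is a translation invariant coupling such that, for every finite $\Lambda\subset\Z^d$,
\[
\Q\big[\I^{(1-\eps)u,L}\cap\Lambda\subset\I^u\cap\Lambda\subset\I^{(1+\eps)u,L}\big]\ge1-C|\Lambda|e^{-c\Theta(u,\eps,L)}.
\]
\end{theorem}

The corresponding statement in \cite{FR} is Theorem 1.6. It assumes a lower bound on disconnection probabilities for the vacant set, and it compares only the vacant clusters of $\partial B_R$. Its sprinkling is $\eps=(\log L)^{-3}$ and its error is $C(R+L)^d\exp\{-c(\log L)^\chi\}$, where $\chi$ is a parameter of the hypothesis. Theorem~\ref{t:main} holds at all levels, compares the sets themselves, and allows $\eps$ to be polynomially small in $L$. For fixed $u$ and $\eps$ it is effective in $B_R$ as soon as $L\ge C(\log R)^{2/(d-2)}$, with an extra factor $(\log\log R)^{(d-4)/(d-2)}$ if $d\ge5$. By Proposition~\ref{p:step}, it also holds for walks of geometric length, as in Bowen's finitary interlacements \cite{Bo}.

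\subsection{Optimality}
The next theorem limits what any coupling can achieve.

\begin{theorem}\label{t:lower}
\textup{(i)} Let $u\le u_0$, $0\le\eps\le c$ and $uL^\alpha\ge C$. If $R\ge L^C\exp\{Cu\eps^2L^\alpha\}$, every coupling satisfies
\[
\Q\big[\I^{(1-\eps)u,L}\cap B_R\subset\I^u\big]\le\tfrac12.
\]
\textup{(ii)} Let $u,v>0$. With constants depending on $d,u,v$, if $L\ge C$ and $1\le m\le c\sqrt{\log L}$, every coupling satisfies
\[
\Q\big[\I^u\cap B_{\sqrt L}\not\subset\I^{v,L}\big]\ge\exp\big\{-CL^\alpha m^{2-\alpha}\log(2m)\big\}.
\]
\end{theorem}

Thus for $d=3$, in the range of (i) and for $R\ge L^C$, the two-sided coupling in $B_R$ exists with high probability if $u\eps^2\sqrt L\ge C\log R$ and does not exist if $u\eps^2\sqrt L\le c\log R$. For $d=4$ the exponent $\Theta$ is optimal up to the factor $\log(2/\eps)$. For fixed $u$ and small fixed $\eps$, part (i) and part (ii) with $m=1$ show that the power $L^\alpha$ is optimal for each inclusion, in every dimension.

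One might hope for an error $\exp\{-cL^\alpha\}$ for all $d$. This is false for $d\ge7$: with $m=c\sqrt{\log L}$, part (ii) bounds the exponent by $CL^\alpha(\log L)^{-(d-6)/4}\log\log L$. We do not determine the exact power of $\log L$ for $d\ge5$, nor the optimal dependence on $\eps$ for $d\ge4$.

\subsection{Method}
By duality, it suffices to compare expectations of increasing Lipschitz functions $F$, which we do along an interpolation between Poisson clouds. We must then show that the mean increase of $F$ caused by one extra walk is almost additive in the length of the walk. We add the walk in two halves. The Mecke formula absorbs the first half into the cloud, so the second half starts from a site of a trajectory that is already present. In this way the trajectories themselves replace the obstacles. The resulting measure of starting points is rough. However, the increase caused by a walk of geometric length is an excessive function of its starting point. Hence only the potential of this measure matters, and the potential is well concentrated.

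Overlapping trajectories and the iteration over dyadic lengths are taken from \cite{FR}; the latter also appears in \cite{BRR}. Comparing derivatives along an interpolation goes back to \cite{AG} and is central to \cite{GFF,PhT}. The comparison of starting measures through their potentials is the idea behind Rost's embedding theorem \cite{Ro}.

\subsection{Organization}
Section~\ref{s:not} collects notation and the duality lemma. Section~\ref{s:main} reduces Theorem~\ref{t:main} to an additivity estimate, which is proved in Section~\ref{s:glue}. Section~\ref{s:profile} proves Theorem~\ref{t:profile} and Corollary~\ref{c:profile}. Section~\ref{s:lower} proves Theorem~\ref{t:lower}.

Constants $c,C\in(0,\infty)$ may change from line to line. Unless stated otherwise, they depend only on $d$ and $u_0$. As $u_0$ is arbitrary, we freely apply our statements at levels up to $Cu_0$. We also use that multiplying an argument of $\Theta$ by a constant changes $\Theta$ by a bounded factor.

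\section{Notation and useful facts}\label{s:not}

\subsection{Random walk}
Under $P_x$, the walk $X$ starts at $x$. At each step it stays put with probability $\frac12$, and otherwise moves to a uniform neighbour. Its transition operator $\sP$ is symmetric and nonnegative definite for the scalar product $\la\cdot,\cdot\ra$ of $\ell^2(\Z^d)$. We write $p_n$ for the kernel of $\sP^n$, $g=\frac1{4d}\sum_np_n$ and $X[s,t)=\{X_n:s\le n<t\}$, and similarly for closed intervals. We use the standard estimates (see \cite{LL})
\begin{equation}\label{e:hk}
\begin{gathered}
p_n(x,y)\le C(n+1)^{-d/2},\qquad g(x,y)\asymp(1+|x-y|)^{2-d},\\
\|\sP^{n+j}f-\sP^nf\|_\infty\le C\sqrt{j/n}\,\|f\|_\infty.
\end{gathered}
\end{equation}
The last one follows from $\sum_z|p_n(x,z)-p_n(y,z)|\le C|x-y|/\sqrt n$.

For finite $U$, let $H_U$ and $\widetilde H_U$ be the first times $n\ge0$ and $n\ge1$ with $X_n\in U$. For $x\in U$ set
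\[
e_U(x)=4dP_x[\widetilde H_U=\infty],\qquad e^L_U(x)=\frac{4d}L\sum_{0\le j<L}P_x[\widetilde H_U>j].
\]
The total masses of these measures are $\capa(U)$ and $\capa_L(U)$. Recall that $P_x[H_U<\infty]=\la g(x,\cdot),e_U\ra$ and $\capa(B_r)\asymp r^{d-2}$. We put $p_*=P_0[\widetilde H_{\{0\}}=\infty]>0$. By time reversal, $ue_U^L(x)$ is the mean number of walks of $\I^{u,L}$ that first meet $U$ at $x$. Hence
\begin{equation}\label{e:voidL}
\P[\I^{u,L}\cap U=\emptyset]=e^{-u\capa_L(U)},
\end{equation}
which gives the convergence in law of $\I^{u,L}$ to $\I^u$.

\subsection{Poisson clouds of paths}
A path of length $n$ is a sequence $w=(w_0,\dots,w_{n-1})$. In unions we identify it with its range. For a measure $\mu$ on $\{1,2,\dots\}$ with finite first moment, let
\[
\mm_\mu=\sum_n\mu(n)\sum_xP_x[(X_0,\dots,X_{n-1})\in\cdot\,].
\]
Let $\I(\mu)$ be the union of the paths of a Poisson process of intensity $\mm_\mu$. Thus $\I^{u,L}=\I(\frac{4du}L\delta_L)$. The measure $\mm_\mu$ is invariant under reversal of paths. If $s<n$, the restriction of $\mm_{\delta_n}$ to $\{w_s=y\}$ is a probability measure, under which the parts of $w$ before and after time $s$ are independent walks from $y$.

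We use two facts on Poisson processes \cite[Theorems 4.1 and 19.1]{LP}. The first is the Mecke formula: if $\eta$ has intensity $\mm$ and $\Phi\ge0$, then
\begin{equation}\label{e:mecke}
\int\mm(dw)\,\E\,\Phi(w,\eta+\delta_w)=\E\sum_{w\in\eta}\Phi(w,\eta).
\end{equation}
For the second, let $\I$ be the union of the paths of a Poisson process of intensity $\sum_{i\le k}a_i\mm_i$. Let $F(\I)$ depend only on $\I\cap\Lambda$, where $\Lambda$ is finite and each $\mm_i$ gives finite mass to the paths meeting $\Lambda$. Then $\E F(\I)$ is smooth in $(a_i)$, and
\begin{equation}\label{e:russo}
\partial_{a_i}\E F(\I)=\int\mm_i(dw)\,\E[F(\I\cup w)-F(\I)].
\end{equation}

\subsection{Duality}
A \emph{test function} on a finite set $\Lambda\ne\emptyset$ is a real function on subsets of $\Z^d$ such that $F(A)-F(A')\le|\Lambda\cap(A\setminus A')|$ for all $A,A'$. It is increasing and depends only on $A\cap\Lambda$. For random sets $\I,\J$, define
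\[
\dd(\I,\J)=\sup_{\Lambda,F}\frac{\E F(\I)-\E F(\J)}{|\Lambda|}\in[0,1].
\]
This quantity satisfies the triangle inequality and is lower semicontinuous under convergence in law. It vanishes if $\J$ stochastically dominates $\I$. It does not increase when the same independent set is added to $\I$ and $\J$.

\begin{lemma}\label{l:dual}
For every finite $\Lambda$ there is a coupling under which $|\Lambda\cap(\I\setminus\J)|$ has mean at most $|\Lambda|\,\dd(\I,\J)$. If $\I$ and $\J$ are translation invariant, there is a translation invariant coupling with $\Q[0\in\I\setminus\J]\le\dd(\I,\J)$.
\end{lemma}

\begin{proof}
By Kantorovich duality on the finite space $2^\Lambda$, the smallest possible mean equals the maximum of $\E F_1(\I\cap\Lambda)-\E F_2(\J\cap\Lambda)$ over pairs with $F_1(A)-F_2(A')\le|A\setminus A'|$. Given such a pair, $F(A)=\min_{A'\subset\Lambda}(F_2(A')+|\Lambda\cap(A\setminus A')|)$ is a test function, and $F_1\le F\le F_2$ on $2^\Lambda$. This proves the first claim; the sets are completed outside $\Lambda$ according to their conditional laws. For the second, take $\Lambda=B_N$, average the coupling over the translations by $x\in B_N$, and pass to a subsequential limit as $N\to\infty$.
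\end{proof}

\section{Coupling between $\I^{u,L}$ and $\I^u$}\label{s:main}

For an integer $M\ge2$, let $\kappa=1-1/M$, and note that $\kappa^M\ge\frac14$. Let $\gamma(n)=\kappa^{n-1}/M$, $n\ge1$, be the geometric law with mean $M$. We denote by $\zeta$ a variable of law $\gamma$, independent of everything else, and set $\cG^{u,M}=\I(\frac{4du}M\gamma)$. Theorem~\ref{t:main} follows from a one-step comparison.

\begin{proposition}\label{p:step}
If $2\le L\le M\le2L$, $u\le u_0$ and $\eps\in(0,1]$, then
\[
\dd(\I^{u,L},\cG^{(1+\eps)u,M})+\dd(\cG^{u,M},\I^{(1+\eps)u,L})\le Ce^{-c\Theta(u,\eps,L)}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main} (assuming Proposition~\ref{p:step})]
We claim that
\begin{equation}\label{e:main}
\dd(\I^{(1-\eps)u,L},\I^u)+\dd(\I^u,\I^{(1+\eps)u,L})\le Ce^{-c\Theta(u,\eps,L)}.
\end{equation}
We may assume $\Theta(u,\eps,L)\ge1$. Passing through $\cG^{\cdot,2L}$, the proposition gives
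\[
\dd(\I^{u,L},\I^{(1+\eps)u,2L})+\dd(\I^{u,2L},\I^{(1+\eps)u,L})\le Ce^{-c\Theta(u,\eps,L)}.
\]
Apply this at the lengths $2^kL$, $k\ge0$, with sprinkling $\eps_k=c2^{-k/8}\eps$, where $c$ is so small that $\prod_k(1+\eps_k)\le1+\eps$. All levels involved lie in $[u/2,2u]$. By \eqref{e:Theta}, $\Theta(u,\eps_k,2^kL)\ge c2^{k/4}\Theta(u,\eps,L)$, so the errors add up to at most $Ce^{-c\Theta(u,\eps,L)}$. This proves \eqref{e:main} with $\I^{u,2^kL}$ in place of $\I^u$, and we let $k\to\infty$.

Lemma~\ref{l:dual} now yields an invariant coupling for each inclusion. Join the two couplings conditionally independently given $\I^u$, and take a union bound over $\Lambda$.
\end{proof}

\subsection{An additivity estimate}
Fix a test function $F$ on $\Lambda$ and let $\I=\I(\mu)$. Define
\[
\psi(j)=\sum_x\E E_x\big[F(\I\cup X[0,j))-F(\I)\big],\qquad\psi(\rho)=\sum_j\rho(j)\psi(j),\qquad\hat\psi(j)=\psi(\delta_j*\gamma).
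\]
The function $\psi$ is nondecreasing, $0\le\psi(j)\le j|\Lambda|$, and $\hat\psi(0)=\psi(\gamma)$. Since $\gamma$ is memoryless,
\begin{equation}\label{e:renew}
\hat\psi(j-1)=M^{-1}\psi(j)+\kappa\hat\psi(j).
\end{equation}
In particular,
\begin{equation}\label{e:crude}
\kappa^t\hat\psi(j)\le\hat\psi(j-t)\quad(0\le t\le j),\qquad\psi(j)\le\hat\psi(j)\le64\psi(\gamma)\quad(j\le3M).
\end{equation}
For a probability measure $\rho$, the defect of additivity is
\[
\cE(\rho)=\psi(\rho*\gamma)-\psi(\rho)-\psi(\gamma).
\]
It is small provided that $\I$ contains enough walks of suitable lengths.

\begin{proposition}\label{p:add}
Let $\rho$ and $\rho'$ be probability measures on $\{1,\dots,n\}$ and $\{2n,\dots,3M\}$ respectively, with $\rho([1,t])\le6t/M$ for all $t\ge1$. Suppose that $\mu\ge\frac vM(\rho+\rho')$ for some $v\in(0,u_0]$. Then for all $\eps\in(0,1]$,
\begin{equation}\label{e:add}
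|\cE(\rho)|\le\eps\psi(\gamma)+CM|\Lambda|e^{-c\Theta(v,\eps,M)}.
\end{equation}
\end{proposition}

\subsection{Interpolation}
We defer the proof of Proposition~\ref{p:add} to Section~\ref{s:glue}.

\begin{proof}[Proof of Proposition~\ref{p:step} (assuming Proposition~\ref{p:add})]
It suffices to treat $\eps\le\frac14$, with $1+C\eps$ in place of $1+\eps$. Write $\Theta=\Theta(u,\eps,L)$.

Let $\upsilon$ be the uniform law on $\{1,\dots,L\}$. By \eqref{e:renew}, $\hat\psi(j)-\hat\psi(j-1)=M^{-1}(\hat\psi(j)-\psi(j))$. Summing over $1\le j\le L$ gives $\psi(L)+\cE(\delta_L)=\frac LM(\psi(\gamma)+\cE(\upsilon))$, that is,
\begin{equation}\label{e:identity}
\frac{\psi(L)}L-\frac{\psi(\gamma)}M=\frac{\cE(\upsilon)}M-\frac{\cE(\delta_L)}L.
\end{equation}
Let $\Phi(a,b)=\E F(\I^{a,L}\cup\cG^{b,M})$. Here and below, such unions are of independent sets. By \eqref{e:russo}, $\partial_a\Phi=4d\psi(L)/L$ and $\partial_b\Phi=4d\psi(\gamma)/M$. If $\rho'$ is uniform on $\{2L+1,\dots,3L\}$, then $\gamma\ge\frac1{128}(\upsilon+\rho')$. So Proposition~\ref{p:add} applies both to $\rho=\delta_L$ and to $\rho=\upsilon$, with $v=(a\wedge b)/128$. By \eqref{e:identity}, for $a,b\le3u_0$ and $\eps'\in(0,1]$,
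\begin{equation}\label{e:diff}
|\partial_a\Phi-\partial_b\Phi|\le\eps'\partial_b\Phi+C|\Lambda|e^{-c\Theta(a\wedge b,\eps',L)}.
\end{equation}

We sprinkle more where $a\wedge b$ is small. For $t\in[\eps,1]$, set
\[
\eps_t=\frac{\eps}{\sqrt{t\wedge(1+\eps-t)}},\qquad x_t=u(1+\eps-t),\qquad y_t=u\Big(t+2\int_\eps^t\eps_s\,ds\Big).
\]
Then $\eps\le\eps_t\le\frac12$ and $y_1\le(1+8\eps)u$. Also $(x_t\wedge y_t)\eps_t^2\ge u\eps^2$, so $\Theta(x_t\wedge y_t,\eps_t,L)\ge\Theta$. Apply \eqref{e:diff} with $\eps'=\eps_t$, and note that $(1+2\eps_t)(1-\eps_t)\ge1$. It follows that the $t$-derivatives of $\Phi(x_t,y_t)$ and $\Phi(y_t,x_t)$ are both at least $-C|\Lambda|e^{-c\Theta}$. Integrating,
\begin{equation}\label{e:almost}
\dd\big(\I^{u,L},\I^{\eps u,L}\cup\cG^{(1+8\eps)u,M}\big)+\dd\big(\cG^{u,M},\I^{(1+8\eps)u,L}\cup\cG^{\eps u,M}\big)\le Ce^{-c\Theta}.
\end{equation}

It remains to absorb the two sets at level $\eps u$. As $\gamma([L,\infty))\ge\frac14$, the set $\I^{\eps u,L}$ is dominated by $\cG^{8\eps u,M}$. For the other one, let $n=\lfloor L/2\rfloor\ge M/6$, $v=4d\eps u$ and
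\[
\mu_t=\frac vM\big((1-t)\gamma+\delta_n+(1+15t)\delta_L\big),\qquad0\le t\le1.
\]
Splitting according to whether $\zeta\le n$, we have
\[
\psi(\gamma)\le(1-\kappa^n)\psi(n)+\kappa^n\hat\psi(n)\le\psi(L)+e^{-1/6}\big(\psi(\gamma)+|\cE(\delta_n)|\big).
\]
Apply Proposition~\ref{p:add} to $\mu_t$, with $\rho=\delta_n$, $\rho'=\delta_L$ and $\frac1{10}$ in place of $\eps$. Since $\Theta(v,\frac1{10},M)\ge c\Theta$, we get $\psi(\gamma)\le15\psi(L)+CM|\Lambda|e^{-c\Theta}$. By \eqref{e:russo}, the derivative of $\E F(\I(\mu_t))$ is therefore at least $-C|\Lambda|e^{-c\Theta}$. Hence $\dd(\cG^{\eps u,M},\I^{17\eps u,L})\le Ce^{-c\Theta}$. With \eqref{e:almost}, this completes the proof.
\end{proof}

\section{Gluing trajectories}\label{s:glue}

In this section we prove Proposition~\ref{p:add}. Write $\Theta=\Theta(v,\eps,M)$. It suffices to obtain \eqref{e:add} with $C\eps\psi(\gamma)$ as the first term. Since $|\cE(\rho)|\le CM|\Lambda|$, we may assume $\Theta\ge1$, which forces $\eps M\ge c$. Put
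\[
\lambda=v/M,\qquad T=\lceil\eps M\rceil.
\]
Then $T\le M$ and $\eps\le T/M\le C\eps$. The hypotheses give $M/6\le n\le3M/2$. We write the Poisson process defining $\I$ as an independent sum $\eta_1+\eta_2+\eta_3$, where $\eta_1$ and $\eta_2$ have intensities $\lambda\mm_\rho$ and $\lambda\mm_{\rho'}$.

\subsection{Reduction to potentials}
Let $G=\sum_{j\ge0}\kappa^j\sP^j$, so that $G1=M$. For $A\subset\Z^d$, define
\[
h_A(x)=E_x[F(A\cup X[0,\zeta))]-F(A),
\]
and write $h=h_\I$. Let also
\[
\nu(x)=E_x\big[F(\I\cup X[0,\zeta))-F(\I\cup X[1,\zeta))\big].
\]
Since $F$ is a test function, $0\le\nu\le1_\Lambda$. The Markov property gives $h=\nu+\kappa\sP h$. Hence
\begin{equation}\label{e:riesz}
h=G\nu,\qquad\psi(\gamma)=\E\la1,h\ra=M\,\E\la1,\nu\ra.
\end{equation}
Let $\sigma\ge0$ be a stationary random field, which may depend on $\I$ in any way, and let $Z=M^{-1}G\sigma$. Then $\E\la\sigma,h\ra=M\E\la Z,\nu\ra$. So for every real $a$,
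\begin{equation}\label{e:pot}
-M|\Lambda|\,\E(a-Z(0))_+\le\E\la\sigma,h\ra-a\psi(\gamma)\le M|\Lambda|\,\E(Z(0)-a)_+.
\end{equation}

We shall use the kernels $k_S=\sum_{j\ge S}\kappa^jp_j(0,\cdot)$. By \eqref{e:hk}, for integers $S,t\ge0$,
\begin{equation}\label{e:kernel}
\la k_S,\sP^tk_S\ra\le C\sum_{j\ge2S}\frac{\kappa^j}{(j+t+1)^{\alpha}}\le
\begin{cases}
C\sqrt M,&d=3,\\
C\log\frac{4M}{S+t+1},&d=4,\ S+t\le M,\\
C(S+1)^{1-\alpha},&d\ge5.
\end{cases}
\end{equation}

\subsection{The lower bound on $\cE(\rho)$}
Let $N_x$ be the number of paths of $\eta_1$ starting at $x$. These are independent Poisson variables with mean $\lambda$. By path reversal and \eqref{e:mecke},
\[
\psi(\rho*\gamma)-\psi(\rho)=\int\mm_\rho(dw)\,\E[\sP h_{\I\cup w}(w_0)]=\E\la\lambda^{-1}\sP N,h\ra.
\]
For $\sigma=\lambda^{-1}\sP N$ we have $Z(0)\ge v^{-1}\la k_T,N\ra$. The right side has mean $\kappa^T\ge1-C\eps$. Chernoff's bound, with $e^{-x}\le1-x+x^2/2$ for $x\ge0$, and \eqref{e:kernel} give
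\[
\P[Z(0)\le\kappa^T-\eps]\le\exp\Big\{-\frac{v\eps^2M}{2\la k_T,k_T\ra}\Big\}\le e^{-c\Theta}.
\]
By \eqref{e:pot} with $a=\kappa^T-\eps$, we obtain $\cE(\rho)\ge-C\eps\psi(\gamma)-M|\Lambda|e^{-c\Theta}$.

\subsection{The upper bound on $\cE(\rho)$}
The potential of $N$ is too large near the endpoints of paths for the same argument to give an upper bound. We therefore attach the second walk at any one of $T$ sites of the first.

Set $K=\infty$ if $d\le4$. If $d\ge5$, set $K=\lceil p_*^{-1}\log M\rceil$, so that $(1-p_*)^K\le1/M$. For a path $w$ of length at least $T$, let
\[
\ell_y(w)=K\wedge\#\{s<T:w_s=y\},
\]
and let $\ell_y(w)=0$ for shorter paths. From now on,
\begin{equation}\label{e:Z}
\ell_y=\sum_{w\in\eta_1}\ell_y(w),\qquad\sigma(y)=\frac{\ell_y\wedge2K}{\lambda T},\qquad Z=M^{-1}G\sigma=\frac{G(\ell\wedge2K)}{vT}.
\end{equation}
For a set $w$ and a site $y$, put
\[
W(w,y)=E_y[F(\I\cup w\cup X[0,\zeta))]-F(\I)=F(\I\cup w)-F(\I)+h_{\I\cup w}(y).
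\]
This is nonnegative and increasing in $w$. Let $\Delta_j(y)=E_y[W(X[0,j],y)]$. By reversibility, $\hat\psi(j)=\E\la1,\Delta_j\ra$.

We need two lemmas, whose proofs are deferred. The second is used only when $d\ge5$.

\begin{lemma}\label{l:tail}
$\E(Z(0)-1-2\eps)_++\P[Z(0)>3]\le Ce^{-c\Theta}$.
\end{lemma}

\begin{lemma}\label{l:thick}
Let $f:\Z^d\to[0,1]$ be a function of $\eta_1$ such that $Gf\le b$ everywhere, for a deterministic $b>0$. Then
\[
\E\la f,\Delta_{n-1}\ra\le\frac{Cb}M\Big(1+\frac{\log M}v\Big)\psi(\gamma).
\]
\end{lemma}

\begin{proof}[End of the proof of Proposition~\ref{p:add}]
By \eqref{e:crude} and $\rho([1,T])\le C\eps$,
\begin{equation}\label{e:shorten}
\psi(\rho*\gamma)\le\E\la1,\Delta\ra+C\eps\psi(\gamma),\qquad\text{where }\Delta=\sum_{j\ge T}\rho(j)\Delta_{j-T}\le\Delta_{n-1}.
\end{equation}
Call $y$ \emph{thin} if $\ell_y\le K$, and \emph{thick} otherwise.

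\emph{Thin sites.} Let $s<T\le j$, and consider $\mm_{\delta_j}$ restricted to $\{w_s=y\}$. The event that $s$ is one of the first $K$ visits to $y$ depends only on the past of $s$. Its probability is at least $1-(1-p_*)^K\ge\kappa$. The future of $s$ is an independent walk from $y$ with at least $j-T$ steps. Summing over $s$ and $j$, we get
\[
\kappa\Delta(y)\le\frac1T\int\mm_\rho(dw)\,\ell_y(w)\big(F(\I\cup w)-F(\I)+h_{\I\cup w}(y)\big).
\]
Sum this over thin $y$ and take expectations. As $\sum_y\ell_y(w)\le T$, the increment of $F$ contributes at most $\psi(\rho)$. By \eqref{e:mecke} applied to $\eta_1$, the remaining term contributes
\[
\frac1{\lambda T}\,\E\sum_yh(y)\sum_{w\in\eta_1}\ell_y(w)1\{\ell_y-\ell_y(w)\le K\}\le\E\la\sigma,h\ra.
\]
Indeed, the inner sum is at most $\ell_y$, and it vanishes if $\ell_y>2K$. Now use \eqref{e:pot} with $a=1+2\eps$ and Lemma~\ref{l:tail}. Since $\kappa^{-1}\le1+C\eps$ and $\psi(\rho)\le64\psi(\gamma)$,
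\begin{equation}\label{e:thin}
\E\sum_{y\text{ thin}}\Delta(y)\le\psi(\rho)+(1+C\eps)\psi(\gamma)+CM|\Lambda|e^{-c\Theta}.
\end{equation}

\emph{Thick sites.} These exist only if $d\ge5$. Let $f(y)=1\{\ell_y>K,\ Z(y)\le3\}$. Since $f\le(\ell\wedge2K)/K$, we have $Gf\le b:=3vT/K$ on the support of $f$. By the strong Markov property at the entrance time of this support, $Gf\le b$ everywhere. As $K\ge\log M$, Lemma~\ref{l:thick} gives $\E\la f,\Delta\ra\le C\eps\psi(\gamma)$.

Finally, $\Delta_{n-1}(y)\le E_y|X[0,n)\cap\Lambda|+E_y|X[0,\zeta)\cap\Lambda|$. This bound is deterministic and its sum over $y$ is at most $CM|\Lambda|$. So the sites with $Z(y)>3$ contribute at most $CM|\Lambda|e^{-c\Theta}$, by Lemma~\ref{l:tail}. Combining these estimates with \eqref{e:shorten} and \eqref{e:thin} yields $\cE(\rho)\le C\eps\psi(\gamma)+CM|\Lambda|e^{-c\Theta}$.
\end{proof}

\subsection{Concentration of the potential}

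\begin{proof}[Proof of Lemma~\ref{l:tail}]
Let $S=0$ if $d\le4$, and $S=\lfloor v\eps T/(2K)\rfloor$ if $d\ge5$. The terms $j<S$ of $G$ contribute at most $\eps$ to $Z(0)$. Hence
\[
Z(0)\le\eps+Z',\qquad Z'=\frac{\la k_S,\ell\ra}{vT}.
\]
Moreover $\E Z'\le1$, because $\E\ell_y\le\lambda T$. Let $D$ be $\sqrt M$, $\log(2/\eps)$ or $(S+1)^{1-\alpha}$, according as $d=3$, $d=4$ or $d\ge5$. Let $G_T=\sum_{0\le t<T}\sP^t$. By \eqref{e:kernel} and \eqref{e:Theta},
\begin{equation}\label{e:D}
\la k_S,G_Tk_S\ra\le CTD,\qquad v\eps^2M/D\ge c\Theta.
\end{equation}
For a small constant $c_1$, put
\[
\theta=\frac{c_1v\eps M}D,\qquad V=\frac{\theta k_S}{vT}\le\frac{c_1k_S}D,\qquad A=V^{1/2}G_TV^{1/2}.
\]
In the last expression $V^{1/2}$ acts by multiplication. The operator $A$ is nonnegative definite on $\ell^2(\Z^d)$.

We claim that $\|A\|\le\frac12$. By Schur's test with weight $V^{1/2}\omega$, it suffices to find $\omega>0$ with $G_T(V\omega)\le\omega/2$. If $d\ne4$, take $\omega=1$ and note that
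\[
G_Tk_S\le C\sum_{t<T}\sum_{j\ge S}(t+j+1)^{-d/2}\le CD.
\]
If $d=4$, take $\omega(x)=(1+|x|)^{-1}$. Then $V(y)\le Cc_1(1+|y|)^{-2}$, so
\[
G_T(V\omega)(x)\le Cc_1\sum_y(1+|x-y|)^{-2}(1+|y|)^{-3}\le Cc_1\omega(x).
\]
The claim follows for small $c_1$.

Let $\phi(x)=e^x-1-x$, which is increasing on $[0,\infty)$. The exponential formula for Poisson processes gives
\[
\log\E e^{\theta(Z'-\E Z')}\le\lambda\sum_xE_x\,\phi\Big(\sum_{t<T}V(X_t)\Big)\le\lambda\sum_{r\ge2}\ \sum_{t_1\le\dots\le t_r<T}\ \sum_xE_x\prod_{i=1}^rV(X_{t_i}).
\]
Let $t_1$ and the increments $t_{i+1}-t_i$ range freely over $[0,T)$. The right side is then at most
\[
\lambda T\sum_{r\ge2}\la V^{1/2},A^{r-1}V^{1/2}\ra\le2\lambda T\la V,G_TV\ra\le\frac{C\theta^2D}{vM}=Cc_1\theta\eps\le\frac{\theta\eps}2,
\]
by \eqref{e:D} and for small $c_1$. Thus $\E\exp\{\theta(Z(0)-1-2\eps)\}\le e^{-\theta\eps/2}$. Since $\theta\ge\theta\eps\ge c\Theta\ge c$, the lemma follows.
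\end{proof}

\subsection{Thick sites}
The part of an additional walk that runs inside $\I$ does not affect $F$. We use this to move the gluing point to a site visited by few paths.

\begin{proof}[Proof of Lemma~\ref{l:thick}]
By \eqref{e:riesz},
\begin{equation}\label{e:fh}
\E\la f,h\ra=\E\la Gf,\nu\ra\le\frac bM\psi(\gamma).
\end{equation}
Let $N'_x$ be the number of paths of $\eta_2$ that visit $x$, and let $q(x)=2^{-N'_x}$. Run a walk from $y$, and at each time $t\ge0$ stop it with probability $q(X_t)$. Call $\tau$ the resulting stopping time, and let
\begin{equation}\label{e:pi}
\pi(y,x)=P_y[\tau<n,X_\tau=x]=q(x)\sum_{t<n}E_y\Big[\prod_{j<t}(1-q(X_j));\,X_t=x\Big].
\end{equation}
As $q=1$ outside $\I$, we have $X[0,\tau)\subset\I$. Therefore
\begin{equation}\label{e:skip}
\Delta_{n-1}(y)\le h(y)+\sum_x\pi(y,x)E_x[W(X[0,n),y)].
\end{equation}
Let $a(x)=\sum_yf(y)\pi(y,x)$. The strong Markov property at $\tau$ and the symmetry of $\sP$ give
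\begin{equation}\label{e:balayage}
\sum_{t<n}\sP^ta\le\sum_{t<2n}\sP^tf\le64b.
\end{equation}

Call a time $s<n$ \emph{good} for a path $w$ if $w_s\notin\{w_0,\dots,w_{s-1}\}$ and $\sum_{t\le s}a(w_t)\le128b/p_*$. Under $\mm_{\rho'}$ restricted to $\{w_s=x\}$, this event depends only on the past of $s$. By \eqref{e:balayage} and Markov's inequality, its probability is at least $p_*/2$. Since $w$ has length at least $2n$, its future contains an independent copy of $X[0,n)$ under $P_x$. Hence
\[
E_x[W(X[0,n),y)]\le\frac Cn\int\mm_{\rho'}(dw)\sum_{s\text{ good}}1\{w_s=x\}\big(F(\I\cup w)-F(\I)+h_{\I\cup w}(y)\big).
\]
Multiply by $f(y)\pi(y,x)$, sum over $x$ and $y$, and take expectations. Looking at the last good time, we see that $\sum_{s\text{ good}}a(w_s)\le Cb$. So the increment of $F$ contributes at most $C(b/n)\psi(\rho')\le C(b/M)\psi(\gamma)$.

For each $x$ there is at most one good $s$ with $w_s=x$. The remaining term therefore contributes at most
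\begin{equation}\label{e:second}
\frac Cn\,\E\sum_yf(y)\int\mm_{\rho'}(dw)\sum_{x\in w}\pi(y,x)\,h_{\I\cup w}(y).
\end{equation}
Adding $w$ to $\eta_2$ halves $q$ on $w$ and leaves it unchanged elsewhere. By \eqref{e:pi}, $\pi(y,x)$ is thus at most twice its value for $\eta_2+\delta_w$. As $f$ does not depend on $\eta_2$, formula \eqref{e:mecke} applied to $\eta_2$ bounds \eqref{e:second} by
\[
\frac C{n\lambda}\,\E\sum_yf(y)h(y)\sum_xN'_x\pi(y,x).
\]
Let $J=2\log_2(2n)$. As $\sum_x\pi(y,x)\le1$, the sites with $N'_x\le J$ contribute at most $J$ to the inner sum. At the other sites $N'_xq(x)\le1/n$, so by \eqref{e:pi} they contribute at most $1$ in total. Since $n\lambda\ge v/6$, the quantity \eqref{e:second} is at most $Cv^{-1}(\log M)\E\la f,h\ra$. We conclude by \eqref{e:fh} and \eqref{e:skip}.
\end{proof}

\section{Covering length-$L$ by length-$L'$ interlacements}\label{s:profile}

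We now prove Theorem~\ref{t:profile}, for which we may assume $L\ge C$. Put
\[
\lambda=4d/L,\qquad T=\lceil L^{7/8}\rceil,\qquad\delta=L^{-1/20}.
\]
Let $\J(\varphi,n)$ be the union of a Poisson cloud of walks of length $n$ whose starting points have intensity $\lambda\varphi$. Thus $\I^{f,L}=\J(f,L)$ and $\I^{f,L'}=\J(lf,L')$. The following lemma splits off one piece of length $L'$.

\begin{lemma}\label{l:split}
Let $0\le\varphi\le u_0+1$ and $L'\le n\le L$. With $\varphi'=\sP^{L'}\varphi+\delta$ and $n'=n-L'+2T$,
\[
\dd\big(\J(\varphi,n),\ \J((1+\delta)\varphi,L')\cup\J(\varphi',n')\big)\le C\exp\{-cL^{13/80}\}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:profile} (assuming Lemma~\ref{l:split})]
Let $\varphi_k=\sP^{kL'}f+k\delta$ and $n_k=L-kL'+2kT$. Apply the lemma to $(\varphi_k,n_k)$ for $k=0,\dots,l-1$. At a total cost $Cl\exp\{-cL^{13/80}\}$ in $\dd$, this replaces $\I^{f,L}$ by
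\[
\J\Big((1+\delta)\sum_{k<l}\varphi_k,\,L'\Big)\cup\J(\varphi_l,2lT).
\]
The first set is dominated by $\I^{\bar f+Cl\delta,L'}$. The second is dominated by $\I^{v,2lT}$, where $v=2lT(u_0+1)/L$ satisfies $L^{-1/8}\le v\le CL^{-1/10}$. Applying \eqref{e:main} twice, at level $2v$ and with $\eps=\frac12$, gives $\dd(\I^{v,2lT},\I^{3v,L'})\le C\exp\{-cL^{5/16}\}$. Now $Cl\delta+3v\le L^{-1/50}$ and $\frac{13}{80}>\frac17$, so Lemma~\ref{l:dual} concludes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:profile}]
Take $\Lambda=B_{R+L/2}$. The set $\I^{f1_{B_R},L}$ lies in $\Lambda$ except with probability $C(R+L)^de^{-cL}$. Walks of length $L'$ that meet $\Lambda$ start in $B_{R+L}$, where $\eps\bar f\ge\eps f/l\ge L^{-1/50}$. The claim thus follows from Theorem~\ref{t:profile}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:split}]
For $t\in[0,1]$, let $\I$ be the union of independent copies of
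\[
\J(\delta\varphi,L'),\quad\J((1-t)\varphi,n),\quad\J(t\varphi,L'),\quad\J(t\varphi',n').
\]
Let $\eta_1$ be the cloud defining the first set. For a test function $F$ on $\Lambda$, put
\[
h_j(x)=E_x[F(\I\cup X[0,j))]-F(\I),\qquad\nu_j=h_j-\sP h_{j-1}.
\]
As before, $0\le\nu_j\le1_\Lambda$, and $h_j=\sum_{i=1}^j\sP^{j-i}\nu_i$. By \eqref{e:russo},
\begin{equation}\label{e:der}
\tfrac d{dt}\E F(\I)=\lambda\,\E\big[\la\varphi,h_{L'}\ra+\la\varphi',h_{n'}\ra-\la\varphi,h_n\ra\big].
\end{equation}
Below, $s$ ranges over $[L'-T,L')$. A walk $w$ of length $L'$, together with an independent walk of length $n'-T$ from $w_s$, contains a walk of length $n$. Averaging over $s$ and applying \eqref{e:mecke} to $\eta_1$, we get
\[
\E\la\varphi,h_n\ra\le\E\la\varphi,h_{L'}\ra+\E\la\sigma,h_{n'-T}\ra,\qquad\sigma(y)=\frac1{\lambda\delta T}\sum_{w\in\eta_1}\sum_s1\{w_s=y\}.
\]
Bounding $h_{n'-T}$ by the average of $h_j$ over $n'-T<j\le n'$ gives
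\[
\la\sigma,h_{n'-T}\ra-\la\varphi',h_{n'}\ra\le\sum_{0\le r<n'}\la Z_r-\sP^r\varphi',\nu_{n'-r}\ra,\qquad Z_r=\frac1T\sum_{j\ge0,\ r-T<j\le r}\sP^j\sigma.
\]
We have $\E\sigma=T^{-1}\sum_s\sP^s\varphi$. Since $L'\ge L^{49/50}$, \eqref{e:hk} yields
\[
\E Z_r\le\sP^{r+L'}\varphi+C\sqrt{T/L'}\le\sP^r\varphi'-\delta/2.
\]
As $\lambda n'\le4d$, the derivative \eqref{e:der} is at least $-C|\Lambda|\sup_{r,x}\E(Z_r(x)-\E Z_r(x)-\delta/2)_+$.

Write $Z=Z_r(x)=\sum_{w\in\eta_1}\sum_sV(w_s)$, where $0\le V\le Cg(x,\cdot)/(\lambda\delta T^2)$. By \eqref{e:hk}, $\sum_{j<T}\sP^jV\le a:=CL/(\delta T^{3/2})$. Expand the exponential as in the proof of Lemma~\ref{l:tail}, and use the Markov property. For $0\le\theta\le1/(2a)$, this gives
\[
\log\E e^{\theta(Z-\E Z)}\le\E Z\sum_{k\ge2}\theta^ka^{k-1}\le C\theta^2a.
\]
With $\theta=c\delta/a$ we obtain $\E(Z-\E Z-\delta/2)_+\le\theta^{-1}e^{-\theta\delta/4}$. Here $\theta\delta\ge c\delta^3T^{3/2}/L\ge cL^{13/80}$. Integrating over $t$ proves the lemma.
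\end{proof}

\section{Obstructions to coupling}\label{s:lower}

\subsection{Sparse vacant sets}

\begin{proof}[Proof of Theorem~\ref{t:lower}(i)]
For a large constant $C_1$, let $m$ be the least positive integer such that, with $k=m^d$,
\[
\beta:=kL^{-\alpha}\ge C_1\max\{\eps,(uL^\alpha)^{-1/2}\}.
\]
By minimality, $\beta$ is comparable to the right side. Thus $uk\beta\le C(1+u\eps^2L^\alpha)$, and the hypotheses allow us to assume that $\beta$ is small.

Let $s=\lfloor\sqrt L/(2m)\rfloor\ge1$. Let $D_1,\dots,D_k\subset B_{\sqrt L}$ be the lattice cubes $2sz+[0,s)^d$, $z\in\{0,\dots,m-1\}^d$. Pick independent uniform points $x_i,x_i'\in D_i$, and set $U=\{x_1,\dots,x_k\}$ and $U'=\{x'_1,\dots,x'_k\}$. We write $\mathbf E$ for the expectation over these points. By \eqref{e:hk}, for each $i$,
\begin{equation}\label{e:sparse}
\mathbf Eg(x_i,x_i')+\sum_{j\ne i}\max_{D_i\times D_j}g\le Cm^2s^{2-d}\le C\beta.
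\end{equation}
So a walk from $x_i$ never returns to $U$ with probability at least $p_*/2$. With probability at least $p_*/4$, it satisfies $\widetilde H_U>L$ and $|X_L|\le C\sqrt L$. It then hits $U$ with probability at least $c\capa(U)L^{-\alpha}\ge c\beta$. Consequently
\begin{equation}\label{e:excess}
\capa_L(U)\ge\capa(U)+ck\beta.
\end{equation}

Consider the decreasing function $Y(A)=\mathbf E\,1\{A\cap U=\emptyset\}$, and let $a=\E Y(\I^u)$. As $\capa(U)\le4dp_*k$, we have $a\ge e^{-4dp_*uk}$. By \eqref{e:void}, \eqref{e:voidL} and \eqref{e:excess}, for large $C_1$,
\begin{equation}\label{e:first}
\E Y(\I^{(1-\eps)u,L})\le a\exp\{4d\eps uk-cuk\beta\}\le a/8.
\end{equation}
The intensity of interlacement trajectories visiting both $x$ and $y$ is at most $Cg(x,y)$. Hence, for finite $A,A'$,
\begin{equation}\label{e:capunion}
\capa(A\cup A')\ge\capa(A)+\capa(A')-C\sum_{x\in A,\,y\in A'}g(x,y).
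\end{equation}
Adding points one at a time and using \eqref{e:sparse}, we find $\capa(U\cup U')\ge8dp_*k-Ck\beta-C\sum_ig(x_i,x_i')$. Since $\mathbf Ee^{Cug(x_i,x_i')}\le1+Cu\beta$, it follows that
\[
\E[Y(\I^u)^2]=\mathbf Ee^{-u\capa(U\cup U')}\le a^2e^{Cuk\beta}.
\]

Let $N=\lfloor\sqrt R/2\rfloor$. Let $\bar Y$ be the average of the translates $Y_j$ of $Y$ by $(jN,0,\dots,0)$, $1\le j\le N$. It is decreasing and depends only on $B_R$. By \eqref{e:capunion}, $\E[Y_i(\I^u)Y_j(\I^u)]\le a^2e^{Ck^2/N}$ for $i\ne j$. The assumption on $R$ thus gives
\[
\operatorname{Var}\bar Y(\I^u)\le a^2\,\frac{e^{Cuk\beta}+Ck^2}N\le\frac{a^2}{16}.
\]
With \eqref{e:first}, this shows that each of the events $\{\bar Y(\I^u)\le a/2\}$ and $\{\bar Y(\I^{(1-\eps)u,L})>a/2\}$ has probability at most $\frac14$. If the inclusion holds in $B_R$, one of them occurs.
\end{proof}

\subsection{Almost covered boxes}
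A long trajectory can return to a box many times. This makes it cheaper for $\I^u$ than for $\I^{v,L}$ to cover the box almost entirely.

\begin{proof}[Proof of Theorem~\ref{t:lower}(ii)]
Let $r=\lfloor\sqrt{L/m}\rfloor$, $B=B_r$, $\Gamma=\capa(B)$ and $\cR_t=X[0,t]\cap B$. Let $\bar e$ and $\bar e^L$ be the normalizations of $e_B$ and $e_B^L$. Then $\I^u\cap B$ is the union of a Poisson$(u\Gamma)$ number of copies of $\cR_\infty$ under $P_{\bar e}$. Likewise, $\I^{v,L}\cap B$ is dominated by the union of a Poisson$(v\capa_L(B))$ number $N$ of copies of $\cR_L$ under $P_{\bar e^L}$.

\emph{Step 1: one long walk can replace two short ones.} For $y\in B$,
\[
\la g(y,\cdot),e_B^L\ra=\frac1L\sum_z\sum_{t\ge0}P_z[H_B<L,\,X_t=y]\le2+CL^{-1-\alpha}\sum_zP_z[H_B<L]\le C.
\]
Here we separated $t<2L$ from $t\ge2L$, and used $r\le\sqrt L$. In particular $\Gamma\le\capa_L(B)\le C\Gamma$.

Let $\Phi\ge0$ be increasing. The function $x\mapsto E_x\Phi(\cR_\infty)$ is superharmonic, is harmonic outside $B$, and tends to $\Phi(\emptyset)$ at infinity. So it equals $\Phi(\emptyset)+\la g(x,\cdot),\nu\ra$ for some $\nu\ge0$ supported on $B$. As $g\ge c/\Gamma$ on $B_{3r}\times B$, we deduce that
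\begin{equation}\label{e:harnack}
E_{\bar e^L}\Phi(\cR_\infty)\le CE_z\Phi(\cR_\infty),\qquad z\in B_{3r}.
\end{equation}
We also claim that
\begin{equation}\label{e:blocks}
E_{\bar e^L}\Phi(\cR_L)\le C\sum_{j=1}^{\lceil L/r^2\rceil}E_{\bar e^L}\big[\Phi(\cR_{jr^2});\,X_{jr^2}\in B_{3r}\big].
\end{equation}
Indeed, the left side is at most the sum over these $j$ of the expectation of $\Phi(\cR_{jr^2})$ on the event that $X$ visits $B$ during $I_j=[(j-1)r^2,jr^2]$. Let $\mathcal A_t$ be the event that $t$ is the first exit time from $B_{2r}$ since the last visit to $B$ before $t$. The part of the $j$-th expectation where $X_{jr^2}\notin B_{3r}$ is at most
\[
\sum_{t\in I_j}E_{\bar e^L}[\Phi(\cR_t);\mathcal A_t]\le C\sum_{t\in I_j}E_{\bar e^L}\big[\Phi(\cR_t);\,\mathcal A_t,\ X[t,jr^2]\subset B_{3r}\setminus B\big],
\]
because the walk stays within distance $r/2$ for $r^2$ steps with probability at least $c$. The events on the right are disjoint, which proves \eqref{e:blocks}.

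Let $\cR_L,\cR'_L$ be independent copies under $P_{\bar e^L}$. Apply \eqref{e:blocks} to the first one, then \eqref{e:harnack} to the second with $z=X_{jr^2}$, then the Markov property, and finally \eqref{e:harnack} again. This yields
\begin{equation}\label{e:two}
E\,\Phi(\cR_L\cup\cR'_L)\le Cm\,E_{\bar e}\Phi(\cR_\infty).
\end{equation}

\emph{Step 2: configurations with many short walks are negligible.} Let $\mathcal D$ be an increasing family of subsets of $B$. Let $a_k$ be the probability that the union of $k$ copies of $\cR_L$ under $P_{\bar e^L}$ lies in $\mathcal D$. Define $b_k$ in the same way with $\cR_\infty$ under $P_{\bar e}$. Applying \eqref{e:two} to one pair at a time gives $a_{2k}\le(Cm)^kb_k$. Moreover, for every $k\ge1$,
\begin{equation}\label{e:poisson}
p:=\P[\I^u\cap B\in\mathcal D]\ge e^{-u\Gamma}(u\Gamma/k)^kb_k,\qquad\P[N\ge2k-1]\le(C\Gamma/k)^{2k}.
\end{equation}
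Hence, with $k_0=\lceil C_2m\Gamma\rceil$ and $C_2$ large,
\begin{equation}\label{e:compare}
\P[\I^{v,L}\cap B\in\mathcal D]\le a_{2k_0}+p\,e^{u\Gamma}\sum_{k>k_0}(Cm\Gamma/k)^k\le a_{2k_0}+p/4.
\end{equation}

\emph{Step 3: choice of $\mathcal D$.} Let $S=B\cap5\Z^d$, and consider the cubes $x+B_1$, $x\in S$. For each of $2k_0$ walks, condition on its path outside the cubes and on the first and last site of each sojourn in a cube. The sojourns are then independent. Each one that does not begin at the centre of its cube avoids the centre with probability at least $c$.

Only the first $L$ sojourns of each walk matter for $\cR_L$, and there are at most $2k_0L\le Cm^2|S|$ of these. Also $2k_0\le|S|/4$. So at least half of the cubes contain at most $Cm^2$ such sojourns and have no walk starting at their centre. Their centres are missed independently, each with probability at least $\xi=e^{-C_3m^2}$. Take
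\[
\mathcal D=\{A\subset B:|S\setminus A|\le\xi|S|/4\}.
\]
By Chernoff's bound, $a_{2k_0}\le e^{-\xi|S|/16}\le\exp\{-r^{d-1}\}$, provided $m\le c\sqrt{\log L}$.

On the other hand, under $P_{\bar e}$ a given site of $B$ lies in $\cR_\infty$ with probability $\capa(\{0\})/\Gamma$. By Markov's inequality, $b_k\ge\frac12$ for $k=\lceil Cm^2\Gamma\rceil$. So \eqref{e:poisson} gives
\[
p\ge\exp\{-C\Gamma m^2\log(2m)\}\ge4a_{2k_0}.
\]
By \eqref{e:compare}, under any coupling the inclusion $\I^u\cap B\subset\I^{v,L}$ fails with probability at least $p/2$. Since $\Gamma\le C(L/m)^\alpha$, this is the asserted bound.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AG} M.~Aizenman and G.~Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.} 63, 1991.
\bibitem{BRR} M.~Borb\'enyi, B.~R\'ath and S.~Rokob. Random interlacement is a factor of i.i.d. \emph{Electron. J. Probab.} 28, 2023.
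\bibitem{Bo} L.~Bowen. Finitary random interlacements and the Gaboriau--Lyons problem. \emph{Geom. Funct. Anal.} 29, 2019.
\bibitem{GFF} H.~Duminil-Copin, S.~Goswami, P.-F.~Rodriguez and F.~Severo. Equality of critical parameters for percolation of Gaussian free field level sets. \emph{Duke Math. J.} 172, 2023.
\bibitem{FR} H.~Duminil-Copin, S.~Goswami, P.-F.~Rodriguez, F.~Severo and A.~Teixeira. Finite range interlacements and couplings. arXiv:2308.07303, 2023.
\bibitem{PhT} H.~Duminil-Copin, S.~Goswami, P.-F.~Rodriguez, F.~Severo and A.~Teixeira. Phase transition for the vacant set of random walk and random interlacements. arXiv:2308.07919, 2023.
\bibitem{HLPS} S.~Hern\'andez-Torres, X.~Li, E.~B.~Procaccia and D.~Shiraishi. Rotational invariance of chemical distance in low-intensity random interlacements. arXiv:2612.01051, 2026.
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
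\bibitem{LL} G.~F.~Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.
\bibitem{PT} S.~Popov and A.~Teixeira. Soft local times and decoupling of random interlacements. \emph{J. Eur. Math. Soc.} 17:2545--2593, 2015.
\bibitem{Ro} H.~Rost. The stopping distributions of a Markov process. \emph{Invent. Math.} 14, 1971.
\bibitem{Sz} A.-S.~Sznitman. Vacant set of random interlacements and percolation. \emph{Ann. of Math.} 171:2039--2087, 2010.
\end{thebibliography}

\end{document}
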